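\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathcal]{eucal}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{df}[theo]{{\bfseries Definition}}

\def \Z {\mathbb Z}
\def \A {\mathcal A}
\def \CC {\mathcal C}
\def \G {\mathcal G}
\def \T {\mathcal T}
\def \U {\mathcal U}
\def \ep {\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Chain Relations and Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\vspace{.5cm}

Let $f \subset X \times X$ be a relation on a uniform space $(X,\U)$. A \emph{chain} for $f$ is a list
$(a_1,b_1), \dots, (a_n,b_n)$ of members of $f$, with $n \geq 1$. Given $x,y \in X$ and a pseudo-metric $d$,
put $b_0 = x$ and $a_{n+1} = y$. The numbers
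\[
\sum_{i=0}^n d(b_i,a_{i+1}) \qquad \text{and} \qquad \max_{0 \leq i \leq n} d(b_i,a_{i+1})
\]
are the $xy$ \emph{chain-length} and the $xy$ \emph{chain-bound}. Their infima over all chains are the
\emph{barrier functions} $\ell^f_d(x,y)$ and $m^f_d(x,y)$, respectively. We take
$\inf \emptyset = \infty$.\footnote{A different convention for $f = \emptyset$ is made in \cite{AW}. It leads
to the same relations $\A_\U f$ and $\CC_\U f$ on every Hausdorff space with more than one point.}

Write $\Gamma(\U)$ for the \emph{gage}, the set of bounded, uniformly continuous pseudo-metrics on $X$. The
\emph{Aubry-Mather relation} and the \emph{Conley relation} are
\begin{align*}
\A_\U f \ &= \ \{ (x,y) : \ell^f_d(x,y) = 0 \ \text{ for all } d \in \Gamma(\U) \}, \\
\CC_\U f \ &= \ \{ (x,y) : m^f_d(x,y) = 0 \ \text{ for all } d \in \Gamma(\U) \}.
\end{align*}
On a compact Hausdorff space there is only one uniformity, and we drop the subscript. Finally, $\G f$ is the least
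closed, transitive relation containing $f$. These three relations go back to Easton \cite{E}, Conley \cite{C} and
Auslander \cite{Au}. The barrier function approach is that of Pageault \cite{P} and of Fathi and Pageault \cite{FP}.
Akin and Wiseman \cite{AW}, \cite{AW19} developed it for relations on uniform spaces, and we keep their notation.

The aim of this note is a short proof of their compactification theorem, \cite[Theorem 1.2]{AW}, in the
following form.

\begin{theo}\label{main} Assume that $(X,\U)$ is a second countable, Hausdorff uniform space and that $f$ is a
closed relation on $X$. Then $\U$ contains a totally bounded uniformity $\T$, with the same topology, whose
completion $\bar X$ is compact and metrizable, and for which the closure $\bar f$ of $f$ in
$\bar X \times \bar X$ satisfies
\begin{equation}\label{eqmain}
\begin{split}
\bar f \cap (X \times X) \ &= \ f, \\
\G \bar f \cap (X \times X) \ &= \ \A_\U f, \\
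\CC \bar f \cap (X \times X) \ &= \ \CC_\U f.
\end{split}
\end{equation}
One can also arrange that $\bar f$ is a continuous map on $\bar X$ when $f$ is a uniformly continuous map, and a
homeomorphism when $f$ is a uniform isomorphism.
\end{theo}

This is slightly more than is stated in \cite{AW}. There the second equation is obtained when $f$ is \emph{cusc},
i.e.\ upper semicontinuous with compact values, and for general $f$ only after the diagonal $1_X$ is added to
both sides.

Our plan, like that of \cite{AW}, is the one used by Akin and Auslander \cite{AA} for locally compact spaces: find
enough functions which increase along $f$, and compactify so that they extend. For closed orders and preorders
compare Nachbin \cite{N} and Minguzzi \cite{M}. In \cite{AW} the plan is carried out by way of a single metric which
realizes both chain relations (Theorem 5.12 there), the theory of inward sets (5.16--5.18), a version of Nachbin's
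extension theorem (Theorem 6.7), and a separate treatment of the diagonal using proper maps (Propositions 6.10
and 6.11). Two changes allow us to do without these.

In Section 2, we replace Lyapunov functions by pairs of functions. Since $f$ and $1_X \cup f$ have the same
Lyapunov functions, these by themselves lose track of the diagonal. A pair does not, and so all points of
$X \times X$ are treated alike. The device of describing a transitive relation by two functions is familiar from
Fishburn's interval orders \cite{Fi}.

In Section 3, we show that $\A f \subset \G f$ on a compact metric space. This is known. For maps, see \cite{FP}
and Wiseman \cite[Section 4]{W}, and for relations, \cite[Section 6]{AW}. Related accounts, including the case of
flows, are in \cite[Section 6.4]{DY} and \cite{BSW}. The proofs in \cite{W} and \cite{AW} rest on an existence
theorem for Lyapunov functions. We use instead a direct induction, cutting a chain in half as in Frink's proof of
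the metrization lemma, \cite{Fr}, \cite[Lemma 6.12]{K}.

In Section 4, we obtain the theorem by embedding $X$ in a cube. The only results used without proof are the
textbook facts listed in the Appendix.

\vspace{1cm}

\section{Lyapunov Pairs}
\vspace{.5cm}

In this section $f$ is an arbitrary relation on a uniform space $(X,\U)$.

\begin{df}\label{dfpair} A \emph{Lyapunov pair} for $f$ consists of uniformly continuous functions
$u, v : X \to [0,1]$ such that $u \leq v$ and
\begin{equation}\label{eqpair}
(a,b) \in f \qquad \Longrightarrow \qquad v(a) \leq u(b).
\end{equation}
The pair is \emph{elementary} when it satisfies the stronger condition
\begin{equation}\label{eqelem}
(a,b) \in f \qquad \Longrightarrow \qquad v(a) = 0 \ \text{ or } \ u(b) = 1.
\end{equation}
It \emph{excludes} the point $(x,y) \in X \times X$ when $u(y) < \frac12 < v(x)$.
\end{df}

Thus, each step of $f$ moves the whole interval $[u,v]$ to the right. The case $u = v$ gives the Lyapunov
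functions and the elementary Lyapunov functions of \cite{AA} and \cite{AW}.

\begin{lem}\label{lemexclude} Let $(u,v)$ be a Lyapunov pair for $f$ which excludes $(x,y)$.
\begin{itemize}
\item[(a)] $(x,y) \notin \G f$.
\item[(b)] If the pair is elementary, then $(x,y) \notin \CC_\U f$.
\end{itemize}
\end{lem}

{\bfseries Proof:} (a) The relation $\{ (a,b) : v(a) \leq u(b) \}$ is closed, contains $f$ and omits $(x,y)$. It is
transitive because $u \leq v$.

(b) The pseudo-metric $d(p,q) = |u(p) - u(q)| + |v(p) - v(q)|$ lies in $\Gamma(\U)$. Suppose that some chain has
$xy$ chain-bound less than $\frac12$. If $1 \leq i \leq n$ and $v(b_{i-1}) > \frac12$, then $v(a_i) > 0$, and so
$u(b_i) = v(b_i) = 1$. Starting from $b_0 = x$ we arrive at $u(b_n) = 1$. This gives $u(y) > \frac12$, a contradiction.

$\Box$ \vspace{.5cm}

\begin{lem}\label{lemexist} Let $x,y \in X$.
\begin{itemize}
\item[(a)] If $(x,y) \notin \A_\U f$, then some Lyapunov pair for $f$ excludes $(x,y)$.
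\item[(b)] If $(x,y) \notin \CC_\U f$, then some elementary Lyapunov pair for $f$ excludes $(x,y)$.
\end{itemize}
\end{lem}

{\bfseries Proof:} In each case we choose $d \in \Gamma(\U)$ and a function $v : X \to [0,1]$ which is $1$-Lipschitz
for $d$ and has $v(x) = 1$. We then put
\[
u(z) \ = \ \min(v(z), d(z,y)).
\]
So $u$ is also $1$-Lipschitz, $u \leq v$ and $u(y) = 0$. It will remain to check (\ref{eqpair}) or (\ref{eqelem}).

(a) Multiplying by a constant, we can choose $d$ with $\ell^f_d(x,y) \geq 1$. Let
\[
v(z) \ = \ \min(1, \ell^f_d(z,y)).
\]
This is an infimum of $1$-Lipschitz functions of $z$, and $v(x) = 1$. Let $(a,b) \in f$. The chain consisting of
$(a,b)$ alone shows that $\ell^f_d(a,y) \leq d(b,y)$. Placing $(a,b)$ in front of an arbitrary chain shows that
$\ell^f_d(a,y) \leq \ell^f_d(b,y)$. Hence, $v(a) \leq u(b)$.

(b) Choose $d$ with $m^f_d(x,y) \geq 1$. Let $A$ be the set of initial points $a_1$ of those chains whose
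$a_1 y$ chain-bound is less than $1$, and let
\[
v(z) \ = \ \min(1, d(z,A)).
\]
If $d(x,A)$ were less than $1$, then one of these chains would have $xy$ chain-bound less than $1$. So $v(x) = 1$.
Let $(a,b) \in f$ with $u(b) < 1$. Either $d(b,y) < 1$, or $d(b,a_1) < 1$ for one of the chains defining $A$.
Using $(a,b)$ alone in the first case, and placing it in front of that chain in the second, we see that $a \in A$.
Hence, $v(a) = 0$.

$\Box$ \vspace{.5cm}

{\bfseries Remark:} The function $u$ in (a) is, up to truncation, the Lyapunov function in the proof of
\cite[Theorem 4.6]{AW}, and the set $A$ in (b) comes from Conley's construction of attractors and repellors from
chains \cite{C}. What we add is to keep $v$ along with $u$.

\vspace{1cm}

\section{The Aubry-Mather Relation on a Compact Space}
\vspace{.5cm}

\begin{prop}\label{propcompact} If $f$ is a relation on a compact metric space $(X,\rho)$, then $\A f \subset \G f$.
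\end{prop}

{\bfseries Proof:} We may assume that $f$ is nonempty. The distance to $\G f$,
\[
h(x,y) \ = \ \min \{ \rho(x,a) + \rho(b,y) : (a,b) \in \G f \},
\]
is a continuous function with zero-set $\G f$. For each $\ep > 0$ there is a $\delta > 0$ such that
\begin{equation}\label{eqglue}
\max(h(p,q), \rho(q,r), h(r,s)) < \delta \qquad \Longrightarrow \qquad h(p,s) < \ep.
\end{equation}
Indeed, since $\G f$ is transitive, the maximum on the left does not vanish on the compact set
$\{ (p,q,r,s) : h(p,s) \geq \ep \}$, and so has a positive lower bound there.

Fix $\ep_0 \in (0,1)$. For $k \geq 0$ let $\ep_{k+1}$ be a $\delta$ which works in (\ref{eqglue}) for $\ep = \ep_k$. Then
\[
d \ = \ \rho + \sum_{k=0}^{\infty} 2^{-k} \min(1, \rho/\ep_{k+1})
\]
is a continuous metric, and $d(q,r) < 2^{-k}$ implies $\rho(q,r) < \ep_{k+1}$. We claim that for every chain for $f$
and every $k \geq 0$,
\begin{equation}\label{eqclaim}
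\sum_{i=1}^{n-1} d(b_i,a_{i+1}) < 2^{-k} \qquad \Longrightarrow \qquad h(a_1,b_n) < \ep_k.
\end{equation}

We use induction on $n$, for all $k$ at once. If $n = 1$, then $h(a_1,b_1) = 0$. If $n > 1$, let $t < 2^{-k}$ be the sum
in (\ref{eqclaim}), and let $j \in \{1, \dots, n-1\}$ be the first index with
$\sum_{i=1}^{j} d(b_i,a_{i+1}) \geq t/2$. The terms with $i < j$ add up to at most $t/2 < 2^{-k-1}$, and so do
those with $i > j$. The inductive hypothesis, applied to the first $j$ pairs and to the last $n-j$ pairs of the
chain, gives
\[
h(a_1,b_j) < \ep_{k+1} \qquad \text{and} \qquad h(a_{j+1},b_n) < \ep_{k+1}.
\]
Also $\rho(b_j,a_{j+1}) < \ep_{k+1}$, because $d(b_j,a_{j+1}) \leq t < 2^{-k}$. By (\ref{eqglue}),
$h(a_1,b_n) < \ep_k$, which proves the claim.

Now let $(x,y) \in \A f$ and take a chain whose $xy$ chain-length for $d$ is less than $\ep_0$. From
(\ref{eqclaim}) with $k = 0$, and from $\rho \leq d$,
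\[
h(x,y) \ \leq \ h(a_1,b_n) + \rho(x,a_1) + \rho(b_n,y) \ < \ 2 \ep_0.
\]
As $\ep_0$ was arbitrary, $h(x,y) = 0$.

$\Box$ \vspace{.5cm}

{\bfseries Remark:} Condition (\ref{eqglue}) is a form of Nachbin's observation that the neighborhoods of a closed
order on a compact space make up a quasi-uniformity \cite{N}.

\vspace{1cm}

\section{Compactifications}
\vspace{.5cm}

{\bfseries Proof of Theorem \ref{main}:} There is a countable set $S$ of uniformly continuous functions from $X$ to
$[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] The sets $\{ w < 1 \}$, for $w \in S$, form a base for the topology.
\item[(ii)] Each point outside $\A_\U f$ is excluded by a Lyapunov pair with $u,v \in S$.
\item[(iii)] Each point outside $\CC_\U f$ is excluded by an elementary Lyapunov pair with $u,v \in S$.
\end{itemize}
For (i), the functions $w = \min(1,d(x,\cdot))$, with $x \in X$ and $d \in \Gamma(\U)$, give a base. By the
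Lindel\"{o}f property, each member of a countable base is a union of countably many of these sets $\{ w < 1 \}$.
For (ii) and (iii), the points excluded by a given pair form an open subset of $X \times X$, and so we can apply
Lemma \ref{lemexist} and the Lindel\"{o}f property again. Notice that (i)--(iii) persist when $S$ is enlarged.

The map $x \mapsto (w(x))_{w \in S}$ from $X$ to the cube $[0,1]^S$ is uniformly continuous. By (i) and the Hausdorff
property it is a homeomorphism onto its image. Identify $X$ with this image, let $\bar X$ be its closure, and let
$\T$ be the uniformity which $X$ inherits from the cube. Then $\T \subset \U$ is totally bounded, it has the same
topology as $\U$, and its completion is the compact, metrizable space $\bar X$. Since $f$ is closed in $X \times X$,
we have $\bar f \cap (X \times X) = f$.

A continuous pseudo-metric on $\bar X$ restricts to a member of $\Gamma(\U)$, and a chain for $f$ is a chain for
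$\bar f$. Together with Proposition \ref{propcompact}, this gives
\[
\A_\U f \ \subset \ \A \bar f \ \subset \ \G \bar f \qquad \text{and} \qquad \CC_\U f \ \subset \ \CC \bar f.
\]

In the other direction, each $w \in S$ extends continuously to $\bar X$ as a coordinate function. The inequality
$u \leq v$ is a closed condition, and so are the conditions on $(a,b)$ on the right of (\ref{eqpair}) and
(\ref{eqelem}). Hence, the pairs in (ii) extend to Lyapunov pairs for $\bar f$, and those in (iii) extend to
elementary ones. By Lemma \ref{lemexclude}, applied to $\bar f$ on $\bar X$, a point of $X \times X$ outside
$\A_\U f$ is outside $\G \bar f$, and one outside $\CC_\U f$ is outside $\CC \bar f$. This proves (\ref{eqmain}).

If $f$ is a uniformly continuous map, we first enlarge $S$ to the countable set
$\{ w \circ f^n : w \in S, n \geq 0 \}$. The formula $\sigma(p)_w = p_{w \circ f}$ then defines a continuous map
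$\sigma$ of the cube to itself which agrees with $f$ on $X$, and so takes $\bar X$ into $\bar X$. The graph of
$\sigma|\bar X$ is closed and contains $f$ as a dense subset. It therefore equals $\bar f$.

If $f$ is a uniform isomorphism, we use all $n \in \Z$. Then $f$ and $f^{-1}$ both extend to continuous maps on
$\bar X$. The extensions are inverse to each other on the dense set $X$, and hence on $\bar X$.

$\Box$

\vspace{1cm}

\section{Appendix: Facts from General Topology}
\vspace{.5cm}

The following can be found in \cite{K}, Chapters 1 and 4--6.

\begin{itemize}
\item In a second countable space, every family of open sets has a countable subfamily with the same union. This
is what we have called the Lindel\"{o}f property.

\item The open balls of the pseudo-metrics in $\Gamma(\U)$ form a base for the topology of $(X,\U)$.

\item A compact Hausdorff space has exactly one compatible uniformity, and every continuous map from it to a
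uniform space is uniformly continuous. In particular, its gage consists of all continuous pseudo-metrics, and its
uniformity is metrizable when its topology is. The uniformity induced on a subset is totally bounded, and the
closure of the subset is its completion.

\item For a countable set $S$, the cube $[0,1]^S$ is compact and metrizable. A map into it is uniformly continuous
iff each coordinate is.
\end{itemize}

\vspace{1cm}

\end{document}
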